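\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{\it Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Homotopy groups of spaces of meromorphic functions]{Homotopy groups of spaces of meromorphic functions and of branched projective structures in positive genus}
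\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58D15; Secondary 14H60, 55Q52, 57M50}
\keywords{space of holomorphic maps, extension of line bundles, branched projective structure}

\begin{abstract}
A meromorphic function on a compact Riemann surface $X$ of genus $g$ is a line subbundle of a rank two vector bundle, and so is a branched projective structure. By letting the ambient bundle move through extensions of two line bundles, we prove three results.
\begin{itemize}
\item[(1)] The space of holomorphic maps $X\to\PP^n$ of degree $d$ approximates the space of continuous maps in homotopy up to dimension $(d-2g)(2n-1)$. Segal proved this for homology in 1979 and left the homotopy statement open for $g>0$.
\item[(2)] For $g\geq2$, the space of branched projective structures with fixed holonomy and total branching order $k$ approximates a space of continuous sections in homotopy up to dimension $\lfloor k/2\rfloor-4g+2$.
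\item[(3)] For quasi-Fuchsian holonomy, this space fails to be aspherical for every even $k\geq4$. This answers a question of Calsamiglia, Deroin and Francaviglia for all $k>2$.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
We compare the homotopy groups of spaces of holomorphic maps and of continuous maps on a compact Riemann surface. Our starting point is the work of Feng--Song--Xu \cite{FSX}, which continues that of Li--Song--Xu \cite{LSX}. These authors regard the developing map of a cone spherical metric as a line subbundle $L\subset E$. They then let $E$ vary as an extension of $E/L$ by $L$, so that the parameter space becomes linear and the unstable bundles lie on a secant variety. We apply this idea to a problem of Segal. In this section we recall the problem and state our results.

\subsection{Background of spaces of holomorphic maps}
A map is called {\it $N$-connected} if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$, for all base points. Let $X$ be a compact Riemann surface of genus $g$, and consider the inclusion
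\begin{equation}\label{equ:incl}
\Hol_d(X,\PP^n)\hookrightarrow\Map_d(X,\PP^n)
\end{equation}
of the holomorphic maps of degree $d$ into the continuous ones. Segal \cite{Seg} proved that \eqref{equ:incl} is $d(2n-1)$-connected if $g=0$. For $g>0$ he proved that it is a {\it homology} equivalence up to dimension $(d-2g)(2n-1)$, and he left open whether homology can be replaced by homotopy.

The homology of these spaces was studied further by Cohen--Cohen--Mann--Milgram \cite{CCMM} and Kallel--Milgram \cite{KM}. Kirwan \cite{Kir}, Gravesen \cite{Gra} and Hurtubise \cite{Hur} treated other targets, and Aumonier \cite{Aum} proved a general homology h-principle for complements of discriminants. Closest to the homotopy problem is the work of Kallel \cite{Kal}, who showed that \eqref{equ:incl} induces an isomorphism of fundamental groups for large $d$. To our knowledge, the problem has remained open for the higher homotopy groups. Its difficult case is $n=1$. There the pairs of sections with a common zero form a hypersurface, and the local systems that are needed to detect homotopy groups do not extend across it.

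A twisted form of the problem arises in projective geometry. Let $S$ be a closed oriented surface of genus $g\geq2$, and let $\rho\colon\pi_1(S)\to{\rm PSL}(2,\C)$ be a representation. A {\it branched projective structure} with holonomy $\rho$ consists of a marked complex structure on $S$ and a non-constant $\rho$-equivariant holomorphic map $f\colon\widetilde S\to\PP^1$, its {\it developing map}. Let $\cM_{k,\rho}$ be the space of such structures with $k$ branch points, counted with multiplicity. We do not divide by the centralizer of $\rho$, which is trivial if $\rho$ is non-elementary. If $\rho$ takes values in ${\rm PSU}(2)$, the maps $f$ are the developing maps of the metrics studied in \cite{FSX}.

Calsamiglia--Deroin--Francaviglia \cite{CDF} proved that for quasi-Fuchsian $\rho$ the space $\cM_{k,\rho}$ is non-empty exactly when $k$ is even, and is then connected if $k>0$. They posed the problem of finding its higher homology and homotopy groups, and asked whether it is a $K(\pi,1)$. They also noted that $\pi_2(\cM_{2g-2,\rho})\neq0$ if $\rho$ is the monodromy of a holomorphic $\mathfrak{sl}_2$-system. Such systems with Fuchsian monodromy were later found by Biswas--Dumitrescu--Heller--Heller \cite{BDHH}. That argument concerns the single value $k=2g-2$.

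\subsection{Main results}
Our first theorem solves Segal's problem in his original range.

\begin{thm}\label{thm:segal}
Let $X$ be a compact Riemann surface of genus $g$, and let $n\geq1$ and $d\geq2g$. Then the inclusion \eqref{equ:incl} is $(d-2g)(2n-1)$-connected. The same holds for the spaces of based maps.
\end{thm}

For $n\geq2$ we deduce this rather quickly from \cite{Aum}. For $n=1$ it follows from a theorem on arbitrary bundles of rank two, whose proof uses none of the homological results above. Given a holomorphic vector bundle $V$ on $X$, let
\[
\cN(V)\subset\Gamma(V)
\]
be the spaces of its nowhere vanishing holomorphic and continuous sections, respectively. If $V$ has rank two, let $\mu_{\min}(V)$ be the minimum of $\frac12\deg V$ and the degrees of the quotient line bundles of $V$, and put
\[
\nu(V):=\lfloor\mu_{\min}(V)\rfloor-2g .
\]

\begin{thm}\label{thm:sec}
Let $V$ be a rank two holomorphic vector bundle on $X$ with $\nu(V)\geq0$. Then the inclusion $\cN(V)\hookrightarrow\Gamma(V)$ is $\nu(V)$-connected.
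\end{thm}

We next turn to projective structures. Call $k$ {\it admissible} for $\rho$ if $k$ is even and $\rho$ lifts to ${\rm SL}(2,\C)$, or if $k$ is odd and $\rho$ does not lift. Let $P_\rho\to S$ be the flat $\PP^1$-bundle defined by $\rho$, and let $\cS_{k,\rho}$ be the space of its continuous sections with self-intersection number $k-2g+2$. Forgetting the complex structure gives a map $\cM_{k,\rho}\to\cS_{k,\rho}$ (see Subsection \ref{sub:second}).

\begin{thm}\label{thm:bps}
Let $g\geq2$, let $\rho$ be any representation, and let $k\geq8g-4$ be admissible. Then $\cM_{k,\rho}\to\cS_{k,\rho}$ is $\big(\lfloor k/2\rfloor-4g+2\big)$-connected.
\end{thm}

One homotopy class can be detected well below this range.

\begin{thm}\label{thm:asph}
Let $g\geq2$, let $k\geq4$ be even, and suppose that $\cM_{k-4,\rho}\neq\emptyset$. Then some component of $\cM_{k,\rho}$ has non-trivial $\pi_2$. In particular, if $\rho$ is quasi-Fuchsian, then $\cM_{k,\rho}$ is not a $K(\pi,1)$ for any even $k\geq4$.
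\end{thm}

The homotopy groups in Theorems \ref{thm:segal} and \ref{thm:bps} can be made explicit.

\begin{cor}\label{cor:groups}
Let $Y$, $d$ and $N$ be given in one of the following ways:
\begin{itemize}
\item $Y=\Hol_d(X,\PP^1)$ and $N=d-2g$;
\item $Y=\cM_{k,\rho}$ with $k$ even and admissible, $d=\frac k2-g+1$ and $N=\frac k2-4g+2$.
\end{itemize}
If $N\geq2$, then there is an exact sequence $1\to\Z/2d\to\pi_1(Y)\to\Z^{2g}\to1$, and
\[
\pi_i(Y)\cong\pi_i(S^3)\oplus\pi_{i+1}(S^3)^{\oplus2g}\oplus\pi_{i+2}(S^3)\qquad\text{for }2\leq i<N.
\]
In particular, $\pi_2(Y)\cong\Z^{2g}\oplus\Z/2$ if $N\geq3$.
\end{cor}

\subsection{Outline}
In Section 2 we make a family of smooth sections holomorphic by varying the bundle, and we estimate how often the resulting extensions are unstable. The link between mapping spaces and the space of all holomorphic structures goes back to Atiyah--Bott \cite{AB} and Kirwan \cite{Kir}. Section 3 proves the fundamental lemma: an $m$-parameter family of nowhere vanishing sections can follow any deformation of the bundle along which $\nu\geq m$. In Section 4 we deform the bundle back to $V$ and obtain Theorem \ref{thm:sec}. Section 5 passes from sections to line subbundles and proves Theorem \ref{thm:segal}. Section 6 treats projective structures, and Section 7 raises two questions.

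Throughout, $I=[0,1]$, and a $(-1)$-connected space is a non-empty one.

\section{Extensions of two line bundles}
In this section $\VV$ is a smooth complex vector bundle of rank two and degree $s$ on $X$. Its $\bar\partial$-operators form an affine space $\mathcal A$ over $\Omega^{0,1}(\End\VV)$, with the $C^\infty$ topology. Each $A\in\mathcal A$ defines a holomorphic bundle $V_A$, and we write $\nu(A)=\nu(V_A)$.

\subsection{Nowhere vanishing sections as extensions}
We first record the meaning of the number $\nu$.

\begin{lem}\label{lem:jets}
Suppose that $\nu(V)\geq m\geq0$. Then $H^1(V)=0$, and $H^0(V)\to H^0(V|_Z)$ is surjective for every effective divisor $Z$ of degree at most $m+1$. For $1\leq j\leq m+1$, the sections which vanish on some effective divisor of degree $j$ form a closed algebraic cone of codimension at least $j$ in $H^0(V)$. In particular $\cN(V)\neq\emptyset$.
\end{lem}

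\begin{proof}
The space $H^1(V(-Z))$ is dual to $\Hom(V,K_X(Z))$. The image of a non-zero map $V\to K_X(Z)$ would be a quotient line bundle of degree at most $2g-1+m<\mu_{\min}(V)$. Hence $H^1(V(-Z))=0$, which gives the first two assertions. A divisor of degree $j$ therefore imposes $2j$ independent conditions, and it moves in the projective variety ${\rm Sym}^jX$ of dimension $j$.
\end{proof}

Fix $A_0\in\mathcal A$ and a Hermitian metric on $\VV$. Every smooth nowhere vanishing section $v$ is holomorphic for the operator
\begin{equation}\label{equ:Av}
A=A_0-\frac{\langle\,\cdot\,,v\rangle}{|v|^2}\,A_0v,
\end{equation}
which equals $A_0$ if $A_0v=0$. Any $A$ with $Av=0$ gives an extension
\begin{equation}\label{equ:ext}
0\to\mathcal O_X\xrightarrow{\ v\ }V_A\xrightarrow{\,v\wedge\,}M\to0,\qquad M=\det V_A,
\end{equation}
with a class $\beta\in H^1(M^{-1})$. This class can be changed without changing $v$. Indeed, for $\alpha\in\Omega^{0,1}\big((\det\VV)^{-1}\big)$ define $\alpha_v\in\Omega^{0,1}(\End\VV)$ by $\alpha_v(w)=\alpha(v\wedge w)\,v$. It is traceless and kills $v$. Thus $A+\alpha_v$ is an extension of the same $M$ by $\mathcal O_X$, and its Dolbeault class is $\beta+[\alpha]$.

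\subsection{Unstable extensions}
The next proof uses the description of unstable extensions by secant varieties. It is due to Lange--Narasimhan \cite{LN} and is also the basis of \cite[Section 3]{FSX}.

\begin{lem}\label{lem:secant}
Let $K=I^i$ with $i\geq1$, and assume $s\geq4g+2i$. Let $A(z)\in\mathcal A$ and nowhere vanishing sections $v(z)$ depend smoothly on $z\in K$. Suppose that $A(z)v(z)=0$ for all $z$, and that $\nu(A(z))\geq0$ on a neighbourhood $O$ of $\partial K$. Then there is a smooth family $A'(z)$, equal to $A(z)$ near $\partial K$, such that $A'(z)v(z)=0$ and $\nu(A'(z))\geq0$ for all $z\in K$.
\end{lem}

\begin{proof}
Suppose that an extension \eqref{equ:ext} has $\nu<0$. Since $s/2\geq2g$, it has a quotient line bundle of degree $q\leq2g-1$. The kernel $L$ has degree $s-q>0$, so it is not contained in $\mathcal O_X$. Hence $L\to M$ is non-zero, and $L=M(-D)$ with $D$ effective of degree $q$. The extension splits over $M(-D)$, that is,
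\begin{equation}\label{equ:secant}
\beta\in\ker\big(H^1(M^{-1})\to H^1(M^{-1}(D))\big)\cong H^0\big(M^{-1}(D)|_D\big)\cong\C^q .
\end{equation}

Let $M_z$ and $\beta(z)$ be the determinant and the class defined by $(A(z),v(z))$. The spaces $H^1(M_z^{-1})$ form a smooth complex vector bundle $\mathcal E\to K$ of rank $s+g-1$. By \eqref{equ:secant}, the classes with $\nu<0$ are covered by the images of rank $q$ bundles over $K\times{\rm Sym}^qX$, for $0\leq q\leq2g-1$. The real dimensions of their total spaces fall short of $\dim_{\mathbb R}\mathcal E$ by at least
\[
2(s+g-1)-4(2g-1)=2s-6g+2>i .
\]

Choose a finite-dimensional space $\Theta$ of forms $\alpha$ which maps onto every fibre of $\mathcal E$. Choose a smooth function $\chi\geq0$ on $K$ which vanishes near $\partial K$ and is positive outside $O$. The map
\[
\{\chi>0\}\times\Theta\to\mathcal E,\qquad(z,\alpha)\mapsto\beta(z)+\chi(z)[\alpha],
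\]
is a submersion. So the pairs $(z,\alpha)$ which give $\nu<0$ are covered by smooth images of manifolds of dimension less than $\dim_{\mathbb R}\Theta$, and their projection to $\Theta$ has measure zero. For $\alpha$ outside this projection, $A'(z)=A(z)+\chi(z)\alpha_{v(z)}$ is as required.
\end{proof}

We also need the corresponding count for bundles without a chosen section. A finite-dimensional complex affine subspace $B\subset\mathcal A$ parametrizes a holomorphic family of bundles. For an integer $q<s/2$ put
\[
B_q=\{A\in B:\mu_{\min}(V_A)=q\},\qquad B_{\leq q}=\bigcup_{q'\leq q}B_{q'} .
\]
The set $B_{\leq q}$ is closed and analytic. It is the image, under a proper map, of the set of $(A,Q)\in B\times\Pic^q(X)$ with $\Hom(V_A,Q)\neq0$. The following is the rank two case of the standard theorem on Harder--Narasimhan strata.

\begin{lem}[{\cite[Section 7]{AB}, \cite[Chapter 15]{LP}}]\label{lem:HN}
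On the open subset of $B$ where the Kodaira--Spencer map $T_AB\to H^1(\End V_A)$ is surjective, $B_q$ is a locally closed complex submanifold of codimension $s-2q+g-1$.
\end{lem}

\section{Fundamental lemma for families of bundles}
The spaces $\cN(V)$ need not form a fibre bundle as $V$ varies. In this section we show that they nevertheless have the homotopy lifting property up to dimension $\nu(V)$.

\subsection{Microfibrations}
\begin{defn}
A map $P\to Y$ is a {\it microfibration} if the following holds for every pair $(K,K')$ of finite polyhedra. Given a homotopy $K\times I\to Y$ and a lift over $K\times0\cup K'\times I$, there is, for some $\varepsilon>0$, a lift over $K\times[0,\varepsilon]$ which agrees with the given one.
\end{defn}

An open subset of a fibre bundle is a microfibration over the same base. The next lemma is a form of a lemma of Weiss \cite{Wei}; see also \cite[Section 2]{GRW}. We include the proof because we need strict lifts.

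\begin{lem}\label{lem:weiss}
Let $P\to Y$ be a microfibration with $(m-1)$-connected fibres, where $m\geq0$. For every $m'\leq m$ and every map $I^{m'}\to Y$, any lift over $\partial I^{m'}$ extends to a lift over $I^{m'}$. In particular, $P\to Y$ is $m$-connected, and every map $I^m\to Y$ has a lift.
\end{lem}

\begin{proof}
We may take $m'=m$ and, after pulling back, $Y=I^m$. The case $m=0$ is trivial.

Let $m=1$. Sections exist near each point, so $I$ can be divided into intervals over which sections exist. It suffices to show that the value of a section $\sigma$ at an endpoint $t_0$ of its interval can be changed to any point $y$ of the same fibre, by a modification near $t_0$. Say $t_0$ is the left endpoint. Join $y$ to $\sigma(t_0)$ by a path $\gamma$ in the fibre. The microfibration property gives points $G(\theta,\tau)$ over $t_0+\tau$, for $\tau\leq\varepsilon$, with $G(\theta,0)=\gamma(\theta)$ and $G(1,\tau)=\sigma(t_0+\tau)$. Replace $\sigma(t_0+\tau)$ by $G(\tau/\varepsilon,\tau)$.

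Let $m>1$. Define $P'\to I^{m-1}$ by letting $P'_z$ be the space of sections over $z\times I$ with the prescribed end values. This is again a microfibration. Consider a map $S^{r-1}\to P'_z$ with $0\leq r\leq m-1$, where $S^{-1}=\emptyset$. It gives a sphere in each fibre $P_{(z,t)}$. The spaces of discs $D^r\to P_{(z,t)}$ bounded by these spheres are non-empty and path connected, and they form a microfibration over $t\in I$. By the case $m=1$, it has a section whose end values are the constant discs. This section extends the given map over $D^r$. Hence $P'_z$ is $(m-2)$-connected, and the induction hypothesis applies to $P'$.
\end{proof}

\subsection{Generic linear sections of the discriminant}
We use three classical results.
\begin{itemize}
\item[(a)] {\it Zariski's theorem of Lefschetz type} (\cite{HL}, \cite[II.1.2]{GM}). If $\Sigma\subsetneq\PP^r$ is a closed algebraic subset and $\PP^m\subset\PP^r$ is a generic linear subspace, then $\PP^m\setminus\Sigma\hookrightarrow\PP^r\setminus\Sigma$ is $m$-connected.
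\item[(b)] A complex analytic set has a canonical Whitney stratification, which is preserved by local biholomorphisms \cite{Tei}.
\item[(c)] {\it Thom's first isotopy lemma} (\cite[I.1.5]{GM}). A proper smooth map from a Whitney stratified manifold, which is a submersion on every stratum, is locally trivial by stratum-preserving homeomorphisms.
\end{itemize}

For the rest of this section, $(V_b)_{b\in B}$ is a holomorphic family of rank two bundles on $X$ over a complex manifold $B$, with
\[
\nu(V_b)\geq m\geq0\qquad\text{for all }b\in B.
\]
By Lemma \ref{lem:jets} the spaces $H^0(V_b)$ form a holomorphic vector bundle $\cW\to B$. The union $\cN_B$ of the spaces $\cN(V_b)$ is open in $\cW$.

\begin{lem}\label{lem:slice}
Every $b_0\in B$ has a neighbourhood $U$ over which there is a subspace $F\subset\cN_B|_U$ such that $F\to U$ is a trivial fibre bundle and each inclusion $F_b\hookrightarrow\cN(V_b)$ is $m$-connected.
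\end{lem}

\begin{proof}
Trivialize $\cW$ as $U\times W$ near $b_0$, and let $\Sigma\subset U\times W$ be the closed analytic set of sections having a zero. Call a non-zero section {\it good} if its divisor of zeros has degree at most $m$. There are three steps.

Firstly, {\it $\Sigma$ is a product over $U$ near $(b_0,v)$ whenever $v$ is good.} Let $Z=\sum m_jx_j$ be the divisor of zeros of $v$. Near $x_j$ choose a coordinate $x$ and a holomorphic frame of the family in which the first component of $v$ has order exactly $m_j$. For $(b,w)$ near $(b_0,v)$, the Weierstrass theorems write the components of $w$ as
\[
w_1=u_jP_j,\qquad w_2=h_jP_j+R_j .
\]
Here $u_j$ is a unit, $P_j$ is a monic polynomial of degree $m_j$, and $R_j$ is a polynomial of degree less than $m_j$. The coefficients of all $P_j$ and $R_j$ define a holomorphic map $\Psi(b,w)\in\C^{2\deg Z}$. The section $w$ has a zero if and only if $P_j$ and $R_j$ have a common root for some $j$. So $\Sigma$ is locally the preimage under $\Psi$ of a fixed subset. The derivative of $\Psi(b_0,\cdot)$ at $v$ is given by
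\[
\dot P_j\equiv\dot w_1/u_j,\qquad\dot R_j\equiv\dot w_2-h_j\dot P_j\pmod{x^{m_j}} .
\]
It is surjective, because $W\to H^0(V_{b_0}|_Z)$ is surjective by Lemma \ref{lem:jets}. Hence $b$ and $\Psi$ are part of a system of local coordinates, and the claim follows.

Secondly, we choose a linear subspace. The canonical stratification of $\Sigma\setminus(U\times0)$ is invariant under $\C^*$. Together with the complement of $\Sigma$, it induces a Whitney stratification of $U\times\PP(W)$. By the first step and (b), the projection of a stratum to $U$ is a submersion at each good point over $b_0$. By Lemma \ref{lem:jets}, the points over $b_0$ which are not good form a closed algebraic subset of codimension at least $m+1$ in $\PP(W)$. We can therefore choose a subspace $\Lambda\subset W$ of dimension $m+1$ such that $\PP(\Lambda)$ consists of good points and, by Sard's theorem, is transverse to the fibres of the strata over $b_0$. Then $b_0\times\PP(\Lambda)$ is transverse to every stratum of $U\times\PP(W)$.

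Thirdly, we let both $b$ and the subspace vary. Put
\[
\mathcal I=\{(b,\Lambda',[w])\in U\times{\rm Gr}_{m+1}(W)\times\PP(W):w\in\Lambda'\},
\]
and pull the stratification back by the submersion $\mathcal I\to U\times\PP(W)$. The transversality just obtained says that the proper map $\mathcal I\to U\times{\rm Gr}_{m+1}(W)$ is a submersion on each stratum along the fibre over $(b_0,\Lambda)$. By properness and Whitney's condition A, this persists over a neighbourhood. By (c), after shrinking $U$ to a ball, the spaces $\PP(\Lambda')\setminus\PP(\Sigma_b)$ form a trivial bundle over $U\times U'$, where $U'$ is a ball around $\Lambda$.

For fixed $b\in U$, the inclusions of these spaces into $\PP(W)\setminus\PP(\Sigma_b)$ are thus homotopic to one another. By (a) they are $m$-connected for generic $\Lambda'\in U'$, and hence also for $\Lambda$. Passing to the tautological $\C^*$-bundles preserves this connectivity, and also the triviality over the ball $U$. So we may take $F=(U\times\Lambda)\setminus\Sigma$.
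\end{proof}

\subsection{Lifting homotopies}
\begin{lem}[Fundamental Lemma]\label{lem:lift}
Let $D$ be a closed disc of dimension at most $m$, and let $H\colon D\times I\to B$ be continuous. Then every lift of $H$ to $\cN_B$ over $D\times0\cup\partial D\times I$ extends to a lift over $D\times I$.
\end{lem}

\begin{proof}
By subdividing $D\times I$ into small cubes and arguing by induction over the cells, we may assume that $H$ takes values in a neighbourhood $U$ as in Lemma \ref{lem:slice}, with $\cW|_U=U\times W$. The pairs $(D\times I,\,D\times0\cup\partial D\times I)$ and $(D\times I,\,D\times0)$ are homeomorphic. So we may also assume that only an initial lift $w\colon D\to W$ is given. Let $\phi\colon U\times F_0\to W$ be a trivialization of $F$, and put $b(z)=H(z,0)$.

Let $P\to D$ have as fibre over $z$ the space of paths in $\cN(V_{b(z)})$ from $w(z)$ to a point of $F_{b(z)}$. This is a homotopy fibre of an $m$-connected map, so it is $(m-1)$-connected. Such a path can be written uniquely as
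\begin{equation}\label{equ:path}
\theta\mapsto(1-\theta)\,w(z)+\theta\,\phi(b(z),y)+\lambda(\theta),
\end{equation}
with $y\in F_0$ and $\lambda$ in the space $\Omega W$ of loops based at $0$. Thus $P$ is an open subset of $D\times F_0\times\Omega W$. By Lemma \ref{lem:weiss} it has a section. In other words, there are paths $h(z,\cdot)$ in $\cN(V_{b(z)})$ from $w(z)$ to $\phi(b(z),y(z))$ which depend continuously on $z$. Define
\[
w(z,\tau)=h\big(z,\min\{\tau/\varepsilon,1\}\big)+\phi\big(H(z,\tau),y(z)\big)-\phi\big(b(z),y(z)\big).
\]
For $\tau\geq\varepsilon$ this lies in $F_{H(z,\tau)}$. If $\varepsilon$ is small, it lies in $\cN(V_{H(z,\tau)})$ for $\tau\leq\varepsilon$ as well, because $D\times I$ is compact and $\cN_B$ is open.
\end{proof}

\section{Proof of Theorem \ref{thm:sec}}
A family of bundles with many parameters cannot avoid the unstable ones, where Lemma \ref{lem:lift} holds in a smaller range. The point of the proof is that $\nu$ drops by $t$ only over a set of parameters of codimension at least $t$.

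\begin{proof}[Proof of Theorem \ref{thm:sec}]
Write $V=V_{A_0}$, $s=\deg V$ and $N=\nu(V)$, so that $s\geq2N+4g$. The space $\Gamma(V)$ is connected, because $\C^2\setminus0$ is $2$-connected, and $\cN(V)$ is non-empty. Let $1\leq i\leq N$ and $K=I^i$. We must deform a given map of pairs
\[
v\colon(K,\partial K)\to\big(\Gamma(V),\cN(V)\big)
\]
into $\cN(V)$. Using a collar and then smoothing, we may assume that $v(z)\in\cN(V)$ for $z$ near $\partial K$, and that $v$ is smooth on $K\times X$. We proceed in three steps.

Firstly, {\it we make all the sections holomorphic.} By \eqref{equ:Av} and Lemma \ref{lem:secant}, there is a smooth family $A(z)\in\mathcal A$, equal to $A_0$ near $\partial K$, with $A(z)v(z)=0$ and $\nu(A(z))\geq0$.

Secondly, {\it we contract this family in general position.} Consider
\[
H_0\colon K\times I\to\mathcal A,\qquad H_0(z,\tau)=(1-\tau)A(z)+\tau A_0,
\]
which equals $A_0$ on $C:=\partial K\times I\cup K\times1$. By compactness, there is a finite-dimensional subspace $\Theta\subset\Omega^{0,1}(\End\VV)$ which maps onto $H^1(\End V_A)$ for all $A$ in a neighbourhood $\mathcal U$ of the image of $H_0$. Take a fine linear triangulation of $K\times I$. Let $B\subset\mathcal A$ be a finite-dimensional complex affine subspace which contains the images of the vertices and is invariant under translation by $\Theta$. Lemma \ref{lem:HN} applies on $B\cap\mathcal U$.

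Move the images of the vertices outside $C$ slightly within $B$, and interpolate affinely on each simplex. This gives a map $H\colon K\times I\to B\cap\mathcal U$, as close to $H_0$ as we wish, with $H=A_0$ on $C$. On a simplex with all vertices in $C$, the map $H$ is constant. On any other open simplex, its value depends submersively on a movable vertex. By Sard's theorem we may thus assume that $H$ is transverse, on each open simplex, to every $B_q$ with $q<N+2g$.

Where $H^1(V_A)=0$, the $L^2$-orthogonal projection onto $\ker A$ depends continuously on $A$. If $H$ is close enough to $H_0$, the projection of $v(z)$ to $\ker H(z,0)$ is therefore uniformly close to $v(z)$, and it equals $v(z)$ on $\partial K$. We replace $v$ by this projection, which does not change its homotopy class. Now $v(z)$ is holomorphic for $H(z,0)$.

For $t\geq1$ put
\[
K^{[t]}=\{z\in K:\ \nu(H(z,\tau))\leq N-t\ \text{ for some }\tau\in I\}.
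\]
This is the projection to $K$ of the compact semianalytic set $H^{-1}(B_{\leq N+2g-t})$, so it is compact and subanalytic. For $q\leq N+2g-t$, the complex codimension of $B_q$ is
\[
s-2q+g-1\geq2t+g-1\geq t .
\]
Transversality gives
\begin{equation}\label{equ:dim}
\dim K^{[t]}\leq i+1-2t\leq i-t .
\end{equation}
In particular $K^{[t]}$ is empty for $t>i$. By the triangulation theorem for compact subanalytic sets \cite{Har}, $K$ has a finite triangulation in which $\partial K$ and all $K^{[t]}$ are subcomplexes. By \eqref{equ:dim}, an open $m$-simplex $e$ of this triangulation is disjoint from $K^{[i-m+1]}$. Hence
\begin{equation}\label{equ:range}
\nu\circ H\geq N-(i-m)\geq m\qquad\text{on }e\times I .
\end{equation}

Thirdly, {\it we lift $H$.} By \eqref{equ:range} we have $\nu\circ H\geq0$ everywhere, so the spaces $H^0(V_{H(z,\tau)})$ form a vector bundle over $K\times I$. We construct a continuous section $w$ of this bundle with
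\[
w(z,\tau)\in\cN(V_{H(z,\tau)}),\qquad w(z,\tau)=v(z)\ \text{ on }K\times0\cup\partial K\times I .
\]
Let $K_m$ be the union of $\partial K$ and the $m$-skeleton, with $K_{-1}=\partial K$. Suppose that $w$ has been constructed on $K\times0\cup K_{m-1}\times I$. By Tietze's theorem it extends to a section of the vector bundle over $K\times I$. The values of the extension are nowhere vanishing sections over $O\times I$, for some open neighbourhood $O$ of $K_{m-1}$.

In each open $m$-simplex $e\not\subset\partial K$, choose a closed $m$-disc $D$ whose interior contains $e\setminus O$. Keep the extension over $(e\setminus{\rm int}\,D)\times I$. By \eqref{equ:range}, $H$ maps $D\times I$ into the open set $\{\nu\geq m\}\subset B$. So Lemma \ref{lem:lift} extends the lift from $D\times0\cup\partial D\times I$ over $D\times I$. This defines $w$ on $K_m\times I$ and completes the induction.

Regarded as a map to $\Gamma(V)$, the section $w$ is a homotopy of $v$ relative to $\partial K$. It ends in $\cN(V)$, because $H(z,1)=A_0$.
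\end{proof}

\section{Line subbundles and holomorphic maps}
\subsection{From sections to line subbundles}
Let $\VV$ be a smooth complex vector bundle of rank at least two on a closed oriented surface $S$. Let $\Gamma$ be the space of its nowhere vanishing continuous sections, and $\cS$ the space of its continuous line subbundles of degree zero. Taking the span of a section gives a principal bundle
\begin{equation}\label{equ:principal}
\mathcal G\to\Gamma\to\cS,\qquad\mathcal G=\Map(S,\C^*)\simeq S^1\times H^1(S;\Z).
\end{equation}
Let $T$ be a contractible manifold. Suppose that it smoothly parametrizes complex structures $X_t$ on $S$ together with holomorphic structures $V_t=(\VV,\bar\partial_t)$ over $X_t$. Put
\[
\cH=\{(t,L)\in T\times\cS:\ L\text{ is a holomorphic subbundle of }V_t\}.
\]

\begin{prop}\label{prop:sub}
Let $N\geq0$. Suppose that for all $t\in T$ and $\xi\in\Pic^0(X_t)$ we have $H^1(V_t\otimes\xi)=0$, and $\cN(V_t\otimes\xi)\hookrightarrow\Gamma(V_t\otimes\xi)$ is $N$-connected. Then the projection $\cH\to\cS$ is $N$-connected.
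\end{prop}

\begin{proof}
Let $B$ be the space of pairs $b=(t,a)$, where $a$ is a harmonic $(0,1)$-form on $X_t$. It is a vector bundle over $T$, so it is contractible. The bundle $V_b=(\VV,\bar\partial_t+a)$ has the form $V_t\otimes\xi$. Since $H^1(V_b)=0$, the spaces $H^0(V_b)$ form a vector bundle over $B$. Let $\cN_B\subset B\times\Gamma$ be the union of the spaces $\cN(V_b)$.

Let $P\to B\times\Gamma$ have as fibre over $(b,v)$ the space of paths in $\Gamma$ from $v$ to a point of $\cN(V_b)$. These fibres are $(N-1)$-connected. Writing a path as a segment plus a loop, as in \eqref{equ:path}, exhibits $P$ as an open subset of a fibre bundle. By Lemma \ref{lem:weiss}, $P\to B\times\Gamma$ is $N$-connected. Since $P$ deformation retracts onto the constant paths, the map $\cN_B\to\Gamma$ is $N$-connected.

Let $G_t\subset\mathcal G$ consist of the constant multiples of the harmonic maps $X_t\to{\rm U}(1)$. This inclusion is a homotopy equivalence. By the Hodge decomposition, $G_t$ is the group of all smooth $u\in\mathcal G$ for which $u^{-1}\bar\partial u$ is harmonic.

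Given $(t,L)\in\cH$, choose a smooth nowhere vanishing section $v$ of $L$. Then $\bar\partial_tv=-(a+\bar\partial h)v$, with $a$ harmonic and $h$ a function, so that $e^hv\in\cN(V_{(t,a)})$. Locally these choices can be made continuously in $(t,L)$. The points of $\cN_B$ over $(t,L)$ are exactly those obtained by multiplying $e^hv$ by an element of $G_t$. Hence $\cN_B\to\cH$ is a fibre bundle, and its map to the bundle \eqref{equ:principal} is a homotopy equivalence on each fibre. It follows that $\cN_B\to\Gamma$ and $\cH\to\cS$ have weakly equivalent homotopy fibres.
\end{proof}

\subsection{Proof of Theorem \ref{thm:segal}}
For $n\geq2$ we use Aumonier's theorem \cite[Theorem 2.13]{Aum} in the following special case, where the base is a curve and the forbidden set of $0$-jets is the zero section.

\begin{thm}[Aumonier]\label{thm:aum}
Let $V$ be a holomorphic bundle of rank $n+1\geq2$ on $X$, and let $m\geq1$. Suppose that $H^0(V)\to H^0(V|_Z)$ is surjective for every effective divisor $Z$ of degree $m+1$. Then $\cN(V)\hookrightarrow\Gamma(V)$ induces an isomorphism on integral homology in degrees less than $m(2n-1)+2n-2$.
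\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:segal}]
Let $J$ be a line bundle of degree $d$, and put $V=J^{\oplus(n+1)}$. Maps $X\to\PP^n$ of degree $d$ correspond to line subbundles of $V$ of degree zero, in both the holomorphic and the continuous category. We have $H^1(V)=0$, since $d\geq2g$. By Proposition \ref{prop:sub}, with $T$ a point, it suffices to show for every such $J$ that $\cN(V)\hookrightarrow\Gamma(V)$ is $(d-2g)(2n-1)$-connected.

{\it Case 1.} Let $n=1$. Then $\mu_{\min}(V)=d$, and Theorem \ref{thm:sec} applies.

{\it Case 2.} Let $n\geq2$. Since $V$ is globally generated, $\cN(V)$ is the complement of an algebraic subset of codimension at least $n$ in a vector space. It is therefore simply connected. So is $\Gamma(V)$, because $\C^{n+1}\setminus0$ is $2n$-connected. This settles the case $d=2g$. If $d>2g$, then Theorem \ref{thm:aum} applies with $m=d-2g$, and Whitehead's theorem gives the assertion.

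Finally, evaluation at a point makes both spaces in \eqref{equ:incl} fibre bundles over $\PP^n$, since ${\rm PGL}(n+1,\C)$ acts transitively on $\PP^n$. The inclusion of the fibres thus has the same homotopy fibres as \eqref{equ:incl}. This proves the statement for based maps.
\end{proof}

\subsection{Homotopy groups of the continuous model}
The following computation is classical; for the fundamental group see Larmore--Thomas \cite{LT}. We shall need its proof as well as its statement.

\begin{lem}\label{lem:top}
Let $\VV$ have rank two and even degree $s$. Then $\Gamma\simeq\Map(S,S^3)$, and
\begin{equation}\label{equ:split}
\pi_i(\Gamma)\cong\pi_i(S^3)\oplus\pi_{i+1}(S^3)^{\oplus2g}\oplus\pi_{i+2}(S^3)\qquad(i\geq1).
\end{equation}
The map $\pi_i(\Gamma)\to\pi_i(\cS)$ is injective for $i\geq2$. If $s\neq0$, it is bijective for $i\geq2$, and there is an exact sequence $1\to\Z/s\to\pi_1(\cS)\to\Z^{2g}\to1$.
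\end{lem}

\begin{proof}
The real bundle underlying $\VV$ is oriented of rank four with $w_2=0$, so it is trivial. This gives $\Gamma\simeq\Map(S,S^3)$. Formula \eqref{equ:split} follows because $S^3$ is a group and the suspension of $S$ is homotopy equivalent to a wedge of $2g$ two-spheres and one three-sphere. The last summand is the image of the homotopy group of the maps supported in a disc.

The isomorphism $\pi_1(\Gamma)\cong\Z$ counts the zeros of an extension of a loop of sections over $S\times D^2$. Write $\VV=\C v\oplus M$, and let $\sigma$ be a section of $M$ transverse to zero. The loop $\zeta v$, $|\zeta|=1$, extends as $(\zeta v,(1-|\zeta|^2)\sigma)$, which has $s$ zeros counted with sign. So $\pi_1(\mathcal G)\to\pi_1(\Gamma)$ is multiplication by $\pm s$. The remaining assertions follow from the exact sequence of \eqref{equ:principal}.
\end{proof}

\section{Branched projective structures with fixed holonomy}
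In this section $g\geq2$.

\subsection{The second fundamental form}\label{sub:second}
By Earle--Eells \cite{EE}, the smooth complex structures on $S$ form a principal ${\rm Diff}_0(S)$-bundle over the Teichm\"uller space $T$, and both $T$ and ${\rm Diff}_0(S)$ are contractible. Choose a smooth section $t\mapsto X_t$. An equivariant map $f\colon\widetilde S\to\PP^1$ is the same as a section of $P_\rho$. Thus $\cM_{k,\rho}$ is the space of pairs $(t,f)$, where $f$ is a holomorphic section of $P_\rho$ over $X_t$ which is not flat and has $k$ branch points. Sections carry the topology of uniform convergence.

We can write $P_\rho=\PP(\VV)$ for a smooth bundle $\VV$ of rank two. Its degree is even if and only if $\rho$ lifts to ${\rm SL}(2,\C)$, and twisting by a line bundle changes the degree by any even number. Choose a connection $\nabla$ on $\VV$ which induces the flat connection of $P_\rho$. Its $(0,1)$-parts define holomorphic bundles $V_t$ over $X_t$.

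Holomorphic sections $f$ of $P_\rho$ correspond to holomorphic line subbundles $L\subset V_t$. In flat charts of $P_\rho$, the second fundamental form of $L$ is ${\rm d}f$. It is therefore a holomorphic section of $\Hom(L,V_t/L)\otimes K_{X_t}$. If it is not identically zero, its divisor is the ramification divisor of $f$; compare \cite[Section 2]{FSX}. In that case $f$ has
\begin{equation}\label{equ:RH}
\deg(V_t/L)-\deg L+2g-2\geq0
\end{equation}
branch points. If it is identically zero, then $\Hom(L,V_t/L)$ is flat and has degree zero, so the inequality in \eqref{equ:RH} still holds.

It follows that $\cM_{k,\rho}$ is empty unless $k$ is admissible. For admissible $k$ we normalize $\deg\VV=s:=k-2g+2$. In the notation of Section 5 we then have $\cS=\cS_{k,\rho}$ and $\cM_{k,\rho}\subset\cH$, with $\cM_{k,\rho}=\cH$ if $s\neq0$. The map $\cM_{k,\rho}\to\cS_{k,\rho}$ is the projection.

\begin{proof}[Proof of Theorem \ref{thm:bps}]
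By \eqref{equ:RH}, a quotient line bundle of $V_t$ of degree $q$ satisfies $2q-s+2g-2\geq0$, that is, $q\geq\frac k2-2g+2$. The same lower bound holds for $s/2$. Twisting by $\xi\in\Pic^0(X_t)$ does not change $\mu_{\min}$, so
\[
\nu(V_t\otimes\xi)\geq\lfloor k/2\rfloor-4g+2\geq0 .
\]
By Lemma \ref{lem:jets} and Theorem \ref{thm:sec}, Proposition \ref{prop:sub} applies with $N=\lfloor k/2\rfloor-4g+2$. Since $s>0$, we have $\cH=\cM_{k,\rho}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
In both cases there is an $N$-connected map $Y\to\cS$, where $\VV$ has rank two and degree $2d>0$. Apply Lemma \ref{lem:top}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asph}}
We insert a sphere of rational functions into a small disc, and detect it in $\cS_{k,\rho}$.

\begin{proof}[Proof of Theorem \ref{thm:asph}]
Let ${\rm Rat}_2$ be the space of rational functions $r$ of degree two with $r(\infty)=0$. By Segal's theorem in genus zero, or by Theorem \ref{thm:segal}, there is a sphere $(r_y)_{y\in S^2}$ in ${\rm Rat}_2$ which represents the non-zero element of $\pi_2(\Omega^2S^2)=\pi_4(S^2)\cong\Z/2$. The function $\zeta+r_y(\zeta)$ has degree three and is unramified at $\infty$. It thus has four critical points in $\C$, counted with multiplicity. Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
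\[
h_y(\zeta)=\zeta+\chi(|\zeta|/R)\,r_y(\zeta).
\]
For large $R$ and all $y$, the four critical points and the poles of $r_y$ lie in $|\zeta|<R$, and $h_y$ is an orientation preserving local diffeomorphism on $|\zeta|\geq R$.

Let $f$ be the developing map of a point of $\cM_{k-4,\rho}$. After conjugating $\rho$, we may assume that a branch of $f$ maps some closed disc $\Delta\subset S$ diffeomorphically onto $\{|\zeta|\leq3R\}$. Replace $f$ by $h_y\circ f$ on $\Delta$, and extend equivariantly. The resulting map $f_y$ has $k$ branch points. It is holomorphic for a smooth complex structure on $S$ which depends continuously on $y$. So we obtain a map $S^2\to\cM_{k,\rho}$. Its image in $\cS=\cS_{k,\rho}$ differs from $y\mapsto f_y$ by a map $S^2\to{\rm Diff}_0(S)$, and is therefore homotopic to $y\mapsto f_y$. It remains to show that this last sphere is essential.

Let $\cS_\Delta\subset\cS$ consist of the sections which agree with $f$ outside $\Delta$. It is homotopy equivalent to a component of $\Omega^2S^2$. The homotopy $\theta\zeta+\chi(|\zeta|/R)r_y(\zeta)$, $\theta\in I$, has boundary values independent of $y$, and it identifies $(f_y)$ with $(r_y)$. Thus $(f_y)$ is non-zero in $\pi_2(\cS_\Delta)$.

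Choose $v\in\Gamma$ over the base point of this sphere, and let $\Gamma_\Delta\subset\Gamma$ consist of the sections equal to $v$ outside $\Delta$. The map $\Gamma_\Delta\to\cS_\Delta$ is a principal bundle whose group $\Map\big((\Delta,\partial\Delta),(\C^*,1)\big)$ is contractible. Hence $\pi_2(\cS_\Delta)\to\pi_2(\cS)$ is identified with the composite
\[
\pi_2(\Gamma_\Delta)\to\pi_2(\Gamma)\to\pi_2(\cS).
\]
Since $s$ is even, Lemma \ref{lem:top} applies. The first arrow is the inclusion of the summand $\pi_4(S^3)$ in \eqref{equ:split}, and the second arrow is injective. So our sphere is essential in $\cS$, and therefore in $\cM_{k,\rho}$.

If $\rho$ is quasi-Fuchsian, then $\cM_{k-4,\rho}\neq\emptyset$ for all even $k\geq4$ by \cite[Theorem 1.1]{CDF}.
\end{proof}

\section{Discussion}
We close with two questions which our arguments leave open.

\subsection{The optimal range}
Theorem \ref{thm:sec} cannot be improved for all $V$ at once. For $V=\mathcal O(1)^{\oplus2}$ on $\PP^1$ we have $\nu(V)=1$ and $\cN(V)={\rm GL}(2,\C)$. This group has trivial $\pi_2$, whereas $\pi_2(\Gamma(V))\cong\Z/2$. In positive genus, the loss of $2g$ comes from Lemma \ref{lem:jets}, which treats all divisors alike.

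\begin{ques}
What is the exact connectivity of $\Hol_d(X,\PP^1)\hookrightarrow\Map_d(X,\PP^1)$ for large $d$? Does it depend on the special linear series of $X$?
\end{ques}

\subsection{Two branch points}
The sphere in Theorem \ref{thm:asph} needs four branch points. With only two, the space ${\rm Rat}_2$ would be replaced by the space of based rational functions of degree one, which is homotopy equivalent to a circle. One case of the asphericity question in \cite{CDF} therefore remains.

\begin{ques}
Let $g\geq3$ and let $\rho$ be quasi-Fuchsian. Is $\cM_{2,\rho}$ a $K(\pi,1)$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, {\it The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A, 308 (1983), pp. 523--615.

\bibitem{Aum} A. Aumonier, {\it An h-principle for complements of discriminants}, Geom. Topol., 29 (2025).

\bibitem{BDHH} I. Biswas, S. Dumitrescu, L. Heller, and S. Heller, {\it Holomorphic $\mathfrak{sl}(2,\C)$-systems with Fuchsian monodromy (with an appendix by Takuro Mochizuki)}, arXiv preprint, 2021.

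\bibitem{CDF} G. Calsamiglia, B. Deroin, and S. Francaviglia, {\it Branched projective structures with Fuchsian holonomy}, Geom. Topol., 18 (2014), pp. 379--446.

\bibitem{CCMM} F. R. Cohen, R. L. Cohen, B. M. Mann, and R. J. Milgram, {\it The topology of rational functions and divisors of surfaces}, Acta Math., 166 (1991), pp. 163--221.

\bibitem{EE} C. J. Earle and J. Eells, {\it A fibre bundle description of Teichm\"uller theory}, J. Differential Geom., 3 (1969), pp. 19--43.

\bibitem{FSX} Y. Feng, J. Song, and B. Xu, {\it Existence and non-uniqueness of cone spherical metrics with prescribed singularities on a compact Riemann surface with positive genus}, arXiv preprint, 2024.

\bibitem{GRW} S. Galatius and O. Randal-Williams, {\it Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc., 31 (2018), pp. 215--264.

\bibitem{GM} M. Goresky and R. MacPherson, {\it Stratified Morse Theory}, Springer-Verlag, Berlin, 1988.

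\bibitem{Gra} J. Gravesen, {\it On the topology of spaces of holomorphic maps}, Acta Math., 162 (1989), pp. 247--286.

\bibitem{HL} H. A. Hamm and L\^e D\~ung Tr\'ang, {\it Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4), 6 (1973), pp. 317--355.

\bibitem{Har} R. M. Hardt, {\it Triangulation of subanalytic sets and proper light subanalytic maps}, Invent. Math., 38 (1976/77), pp. 207--217.

\bibitem{Hur} J. C. Hurtubise, {\it Holomorphic maps of a Riemann surface into a flag manifold}, J. Differential Geom., 43 (1996), pp. 99--118.

\bibitem{Kal} S. Kallel, {\it Configuration spaces and the topology of curves in projective space}, Contemp. Math., 279 (2001), pp. 151--175.

\bibitem{KM} S. Kallel and R. J. Milgram, {\it The geometry of the space of holomorphic maps from a Riemann surface to a complex projective space}, J. Differential Geom., 47 (1997), pp. 321--375.

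\bibitem{Kir} F. Kirwan, {\it On spaces of maps from Riemann surfaces to Grassmannians and applications to the cohomology of moduli of vector bundles}, Ark. Mat., 24 (1986), pp. 221--275.

\bibitem{LN} H. Lange and M. S. Narasimhan, {\it Maximal subbundles of rank two vector bundles on curves}, Math. Ann., 266 (1983), pp. 55--72.

\bibitem{LT} L. L. Larmore and E. Thomas, {\it On the fundamental group of a space of sections}, Math. Scand., 47 (1980), pp. 232--246.

\bibitem{LP} J. Le Potier, {\it Lectures on Vector Bundles}, Cambridge University Press, Cambridge, 1997.

\bibitem{LSX} L. Li, J. Song, and B. Xu, {\it Irreducible cone spherical metrics and stable extensions of two line bundles}, Adv. Math., 388 (2021), 107854.

\bibitem{Seg} G. Segal, {\it The topology of spaces of rational functions}, Acta Math., 143 (1979), pp. 39--72.

\bibitem{Tei} B. Teissier, {\it Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, in Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982, pp. 314--491.

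\bibitem{Wei} M. Weiss, {\it What does the classifying space of a category classify?}, Homology Homotopy Appl., 7 (2005), pp. 185--195.

\end{thebibliography}

\end{document}
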